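# Topological Fulde-Ferrell superfluidity as the unique mean-field ground state of an orbital hybridized lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological Fulde-Ferrell superfluids are usually predicted by assuming a plane-wave order parameter and minimizing numerically. Here we remove that assumption for the $p$-orbital model of Liu, Li and Liu. For weak attraction and weakly coupled chains with two Fermi points, we prove that the zero-temperature Bogoliubov-de Gennes energy has a unique minimizer, up to a phase, among pairing fields of every shape and period. It is exactly a plane wave, is fully gapped, and supports Majorana fermions. The onsite rotation need not be weak. We determine the gap and the pair momentum, whose transverse component can be $\pi$. With zero or four Fermi points the phase is absent at weak coupling.

---

A Fulde-Ferrell (FF) superfluid has an order parameter $\propto e^{i\mathbf Q\cdot\mathbf r}$ and competes with Larkin-Ovchinnikov (LO) states of modulated amplitude [1]. Topological FF (tFF) states were first predicted in spin-orbit coupled gases [2]. Liu, Li and Liu [3] obtained one from orbital hybridization and onsite rotation. They minimized numerically over plane waves with $\mathbf Q$ along the chains, and recent nanowire studies use the same ansatz [4]. The restriction matters, because real-space numerics on related lattices find LO phases as well [5].

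Exact results cover other situations. Wu, Wan and Simon [6] constructed many-body ground states with finite-momentum pairing, including a topological one, using flat bands and tailored interactions. In BCS theory, uniform states are known to be global minimizers for certain inversion-symmetric systems [7]. The first-order transition under spin imbalance has been proved within translation-invariant states [8]. For a strictly linear dispersion, the plane wave corresponds to the chiral spiral of the chiral Gross-Neveu model [9]. We know of no proof that a tFF state is the global minimizer for a dispersive lattice model.

In this paper we give such a proof for the model of Ref. [3], at the same mean-field level. For generic band parameters, it yields a necessary and sufficient condition for a tFF ground state at weak coupling. It excludes LO states, soliton and vortex lattices, and even small admixtures of other harmonics. It also shows that $\mathbf Q$ need not point along the chains.

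*Effective model.* We set the lattice constants to one. In the $(p_x,p_y)$ basis, each chain has the Bloch Hamiltonian [3]
$$
\xi(k)=\begin{pmatrix}2t_x\cos k+h-\mu& i(2t\sin k+\Omega_z)\\ -i(2t\sin k+\Omega_z)&-2t_y\cos k-h-\mu\end{pmatrix},\tag{1}
$$
with $t_x,t_y>0$, hybridization $t$, orbital splitting $h$ and rotation $\Omega_z$. Transverse tunneling gives
$$\hat\xi(\mathbf k)=\xi(k_x)+2t_y'\,T\cos k_y,\qquad T=\mathrm{diag}(-t_x'/t_y',\,1).$$
We take $t$ as a parameter. Producing $t\ne0$ requires a potential that couples $x$ and $y$, since the two $p$ bands of a separable potential do not mix.

For onsite attraction $U=-g$, the Bogoliubov-de Gennes (BdG) Hamiltonian and the energy per site are, up to a constant,
$$
H=\begin{pmatrix}\hat\xi&i\sigma_y\Delta(\mathbf r)\\-i\sigma_y\bar\Delta(\mathbf r)&-\hat\xi^{\,T}\end{pmatrix},\qquad
F[\Delta]=\frac{\langle|\Delta|^2\rangle}{g}-\frac14\overline{\rm Tr}\,|H|.\tag{2}
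$$
Here $\langle\cdot\rangle$ is the site average on $\mathbb Z^2$ and $\overline{\rm Tr}$ is the trace per site.

We call $\Delta$ *admissible* if it is arbitrary on some rectangular supercell and repeats up to one constant phase in each direction. This includes all periodic fields and all plane waves. Bounded aperiodic fields cannot have lower energy density than the admissible infimum. Indeed, $|H|$ is a uniform limit of polynomials in $H$, so the energy per site in a large square approaches that of its periodic repetition.

*Band structures and Fermi points.* The Fermi points are the zeros of $D(k)=\det\xi(k)$, which we assume to be simple. Since $D$ is a trigonometric polynomial of degree at most two, there are zero, two or four.

If there are two, their velocities have opposite signs. We denote the points by $k_\pm$, the velocities by $\pm v_\pm$ with $v_\pm>0$, and the unit null vectors of $\xi(k_\pm)$ by $u_\pm$. We define
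$$
Q_0=k_++k_-,\qquad f=u_+^\dagger\, i\sigma_y\,\bar u_-,\qquad T_\pm=u_\pm^\dagger Tu_\pm .
$$

Any $t\neq0$ makes $f\ne0$. A null vector can be written as $(a,ib)$ with $a,b$ real, and it obeys
$$
2t_xa\cos k-2tb\sin k=(\mu-h)a+\Omega_zb,
$$
$$
2t_yb\cos k+2ta\sin k=-(\mu+h)b-\Omega_za .
$$
This linear system for $(\cos k,\sin k)$ has determinant $4t(t_xa^2+t_yb^2)\ne0$. The vector therefore determines $k$, so $|f|^2=1-|u_+^\dagger u_-|^2>0$.

Also, $D(k)-D(-k)=-8t\Omega_z\sin k$. Hence $Q_0\neq0$ modulo $2\pi$ whenever $t\Omega_z\ne0$.

The weak-coupling scales are
$$
\lambda=\frac{|f|^2}{\pi(v_++v_-)},\quad f_0=\frac{2|f|\sqrt{v_+v_-}}{v_++v_-},\quad E_0=2\omega_ce^{-1/(\lambda g)},\quad \delta=\frac{E_0}{f_0}.\tag{3}
$$
The constant $\omega_c$ depends only on $\xi$ and is defined in Eq. (S5).

*Topological Fulde-Ferrell state and Majorana fermions.* Our main result is the following.

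**Theorem.** Fix the parameters in Eq. (1), with $t\neq0$ and all zeros of $D$ simple. Fix also the ratio $t_x'/t_y'$.

**(A)** Suppose there are two Fermi points and $T_+T_-\neq0$. There are $g_0,\tau_0>0$ such that the following hold for $0<g<g_0$ and $t_y'=\tau\delta$ with $0<\tau<\tau_0$.

1. Up to a constant phase, $F$ has exactly one minimizer among all admissible fields. It is a plane wave $\Delta_*e^{i\mathbf Q\cdot\mathbf r}$.
2. Its transverse momentum is $Q_y=0$ if $T_+T_->0$, and $Q_y=\pi$ if $T_+T_-<0$.
3. As $(g,\tau)\to0$, its amplitude, momentum and quasiparticle gap satisfy
$$\Delta_*=\delta\,[1+o(1)],\qquad Q_x=Q_0+o(\delta),\qquad E_g=E_0\,[1+o(1)].$$
4. Its $Z_2$ invariant is $\mathcal M=-1$ at every $k_y$ if $Q_y=0$, and at $k_y=\pm\pi/2$ if $Q_y=\pi$.

**(B)** Suppose there are zero or four Fermi points. For small $g$ and $t_y'$, no minimizer is a gapped plane wave with $\mathcal M=-1$.

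The proof is in the Supplementary Materials. We first bound every minimizer pointwise by a multiple of $\delta$. We then replace $F$ by a smooth lower bound that equals it on well-gapped states. Finally, we compare this bound with that of a symmetric chain, whose minimizer follows from a trace inequality. The comparison error is a small fraction of the energy cost of deforming the plane wave, which is why the conclusion is exact.

Part (A) uses only that $\xi$ is a finite-range $2\times2$ Hamiltonian with two simple Fermi points and $f\ne0$, and that $T$ is Hermitian with $T_+T_-\neq0$. It therefore applies also to spin-orbit coupled lattice wires in crossed Zeeman fields.

A gapped chain with $\mathcal M=-1$ has an unpaired Majorana mode at each end [10]. Cutting the bulk state across the chains thus gives a flat Majorana band when $Q_y=0$. When $Q_y=\pi$, it gives protected zero modes at $k_y=\pm\pi/2$.

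Both cases occur for the chain parameters of Fig. 4 in Ref. [3]. In units of $t_y$, these are $t_x=8$, $t=0.6$, $\Omega_z=0.3$, $\mu-h=-4.8$ and $\mu+h=2.2$. Then
$$-D=30.56\cos^2k+44.8\cos k+12.09+0.72\sin k .$$
This is negative for $\cos k\le-0.5$, positive for $\cos k\ge-0.3$, and strictly monotone on the two remaining intervals. Its two zeros are $k\approx1.968$ and $-1.905$, so $Q_0\approx0.06$.

At these points $b^2/a^2\approx0.97$ and $0.29$. We have $T_+T_-<0$ exactly when $t_x'/t_y'$ lies between these two values. The ratio $0.1$ used in Ref. [3] gives $Q_y=0$, as assumed there. The ratio $0.5$ gives a tFF state whose sign alternates from chain to chain.

*Conclusion.* For generic band parameters with $t\Omega_z\ne0$, weak attraction and sufficiently weak transverse tunneling, the mean-field ground state is a tFF superfluid if and only if each chain has two Fermi points. Like Ref. [3], we keep only the pairing channel, neglect fluctuations, and do not treat reconstruction of the order parameter at an edge. We have not evaluated $g_0$ and $\tau_0$, so the theorem makes no claim about the coupling $U=-15t_y$ used there.

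---

# Supplementary Materials

Constants $C,c>0$ are independent of $g$, $\tau\le1$, the field and its supercell. We put $v=2v_+v_-/(v_++v_-)$, so that
$$f_0^2/v^2=|f|^2/(v_+v_-),\qquad \lambda=f_0^2/(2\pi v).$$

We write $H=H_0+V_\Delta+V_\perp$. Here $H_0$ describes free decoupled chains, $V_\Delta=\sum_{\mathbf r}\Delta(\mathbf r)B_{\mathbf r}+\mathrm{h.c.}$ is the pairing term, and $V_\perp$ is the transverse tunneling. The resolvents are $G_0(\zeta)=(\zeta-H_0)^{-1}$ and $G(\zeta)=(\zeta-H)^{-1}$.

## S-1. Free propagators and pair kernel

For small $|\zeta|$ with $\mathrm{Im}\,\zeta>0$, shift the momentum integral for $G_0(\zeta;x)$ to $\mathrm{Im}\,k=\pm c$, where $\pm=\mathrm{sgn}\,x$. In the particle block one pole is crossed, at $k_\pm\pm\zeta/v_\pm+O(\zeta^2)$. This pole is real for real $\zeta$. Hence
$$
|G_0(\zeta;x)|\le Ce^{-c|\mathrm{Im}\,\zeta||x|},\qquad 
|G_0(i\omega;x)|\le \frac{Ce^{-c\min(|\omega|,1)|x|}}{1+|\omega|}.\tag{S1}
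$$
The second bound holds for all real $\omega\ne0$, because away from $\omega=0$ a small shift meets no pole.

If also $|\mathrm{Re}\,\zeta|\le\mathrm{Im}\,\zeta$, the particle block equals
$$
-\frac{i}{v_\pm}u_\pm u_\pm^\dagger\, e^{ik_\pm x+i\zeta|x|/v_\pm}+O\big(|\zeta|e^{-c|\zeta||x|}+e^{-c|x|}\big).\tag{S2}
$$
We set the leading term to zero at $x=0$. The hole block has the same form with $u_\pm\to\bar u_\pm$ and $k_\pm\to-k_\pm$.

Consider a closed loop of $2n$ pairing vertices joined by leading terms. Since $u_\pm^\dagger i\sigma_y\bar u_\pm=0$, the direction of motion reverses at each vertex. The total distances travelled to the right and to the left are equal, say to $X$. Apart from its factors of $\Delta$ and $\bar\Delta$, the loop has weight
$$
(-f_0^2/v^2)^n\,e^{2i\zeta X/v}\,e^{\pm iQ_0X},\tag{S3}
$$
where the sign is the direction of the particle segments. A factor $e^{iQ_xx}$ in $\Delta$ contributes $e^{\mp iQ_xX}$. Thus the unequal velocities enter only through $v$ and $f_0$.

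Define the pair kernel along a chain by
$$K_\eta(x)=-\frac1{4\pi}\int_{|\omega|>\eta}\mathrm{Tr}\,[B_x^\dagger G_0(i\omega)B_0G_0(i\omega)]\,d\omega .$$
It satisfies $K_\eta(-x)=\overline{K_\eta(x)}$. Inserting Eqs. (S1) and (S2) gives
$$
e^{-iQ_0x}K_\eta(x)=\frac{\lambda\, e^{-2\eta|x|/v}}{2|x|}1_{x\neq0}+r_\eta(x),\qquad |r_\eta(x)|\le\frac{Ce^{-c\eta|x|}}{1+x^2}.\tag{S4}
$$
The remainder converges pointwise as $\eta\to0$. By dominated convergence there is $\omega_c>0$ such that
$$
\sum_xe^{-iQ_0x}K_\eta(x)=\lambda\ln(\omega_c/\eta)+o(1).\tag{S5}
$$

## S-2. Pointwise bound on minimizers

For a fixed supercell and fixed boundary phases, $F$ is continuous and tends to $+\infty$ at large fields. It therefore has a minimizer.

**Lemma 1.** There is a constant $M\ge3$ such that, for small $g$, every such minimizer obeys $|\Delta(\mathbf r)|\le M\delta$.

*Proof.* Let $S=\mathrm{sgn}\,H[\Delta]$. For every $\Delta'$ in the same class,
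$$F[\Delta']\le\langle|\Delta'|^2\rangle/g-\tfrac14\overline{\rm Tr}\,SH[\Delta'],$$
with equality at $\Delta'=\Delta$. So $\Delta$ also minimizes the right side, which gives
$$
\frac{\Delta(\mathbf r)}g=\frac14\mathrm{Tr}\,B_{\mathbf r}^\dagger S,\qquad S=-\frac1\pi\,\mathrm{p.v.}\!\int G(i\omega)\,d\omega .\tag{S6}
$$
In particular, $m=\max|\Delta|\le Cg$. Suppose $m\ge\delta$, and split the integral at $\eta=C_0m$, with $C_0$ large.

For $|\omega|\ge\eta$, the term of order $n$ in the Neumann series of $G$ has matrix elements at most $C(Cm/|\omega|)^n$, by Eq. (S1). Order zero does not contribute to Eq. (S6). Order one gives $K_\eta*\Delta$, and the higher orders give $O(m)$.

The range $|\omega|<\eta$ contributes $(2/\pi)\arctan(\eta/H)$ to $S$, taken as zero on $\ker H$. For real $E$,
$$
\Big|\arctan\frac\eta E-\frac{\eta E}{E^2+\eta^2}\Big|\le\frac{C\eta^2}{E^2+\eta^2}.
$$
Both rational functions of $H$ are linear combinations of $\eta G(\pm i\eta)$, whose matrix elements are $O(\eta)$. By the Cauchy-Schwarz inequality, this range also contributes $O(m)$.

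Equation (S4) gives $\sum_x|K_\eta(x)|\le\lambda\ln(1/\eta)+C$. Therefore $m/g\le m[\lambda\ln(1/m)+C]$, which means $m\le C\delta$. ∎

## S-3. Smoothed energy

Write $\Delta=\delta e^{i\mathbf Q\cdot\mathbf r}\psi$, with $|\psi|\le M$ and $Q_y$ as in the Theorem. The value of $Q_x$ is chosen later. We expand $\psi=\sum_{\mathbf q}\psi_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ with $\mathbf q\in(-\pi,\pi]^2$.

Put $\gamma=f_0/4$. Choose a smooth, even, convex function $\Phi$ with $\Phi(E)=|E|$ for $|E|\ge\gamma$. Then $|E|\le\Phi(E)\le\max(|E|,\gamma)$, so
$$
\mathcal F[\psi]\equiv\frac{\langle|\psi|^2\rangle}g-\frac1{4\delta}\overline{\rm Tr}\,\Phi(H/\delta)\ \le\ \frac{F[\Delta]}{\delta^2}.\tag{S7}
$$
Equality holds if $H$ has no spectrum in $(-\gamma\delta,\gamma\delta)$.

To measure locality, let $|\mathbf s|_\delta=\delta|s_x|+|s_y|$ and
$$
w(\mathbf s)=(1+|\mathbf s|)^{-8}+\delta(1+|\mathbf s|_\delta)^{-8},\qquad\|\phi\|_w^2=\sum_{\mathbf s}w(\mathbf s)|\phi(\mathbf s)|^2 .
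$$
Note that $\sum_{\mathbf s} w(\mathbf s)(1+|\mathbf s|_\delta)^4\le C$.

A *density* is a function $R(\psi)$ invariant under constant phase rotations. Its norm $\|R\|$ is the least constant such that
$$|dR[\phi]|\le\|R\|\,\|\phi\|_w,\qquad |d^2R[\phi,\phi]|\le\|R\|\,\|\phi\|_w^2$$
at every field with $|\psi|\le M$. Additive constants are ignored. We write $\langle R\rangle$ for the average of $R(\psi(\mathbf r+\cdot))$ over $\mathbf r$.

**Lemma 2.** For a sufficiently large constant $W$ and small $g$,
$$
\mathcal F=\text{const}+\sum_{\mathbf q}a(q_x)|\psi_{\mathbf q}|^2+\langle N\rangle+\tau^2\langle Y_2\rangle+\tau^4\langle Y_4\rangle,\tag{S8}
$$
where
$$a(q)=1/g-\sum_xe^{-i(Q_x+q)x}K_{W\delta}(x).$$
The densities $N,Y_2,Y_4$ are real, have norm at most $C$, and are invariant under $y\to-y$. The density $N$ involves one chain. The density $Y_2$ is the second-order energy of adjacent pairs of chains.

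*Proof.* We use the Helffer-Sjöstrand construction [11]. Let $\beta$ be a smooth even cutoff, supported in $[-1,1]$ and equal to one near zero. Apply the Cauchy-Pompeiu formula to the function
$$\beta(\omega)\sum_{j\le p}\Phi^{(j+1)}(E)\frac{(i\omega)^j}{j!}+[1-\beta(\omega)]\,\mathrm{sgn}\,E$$
of $z=E+i\omega$. This gives $\Phi'(E)=\int d\nu(z)\,(z-E)^{-1}$. For $|z|>1+\gamma$, the measure $\nu$ is $-d\omega/\pi$ on the imaginary axis. On bounded sets it integrates $|\mathrm{Im}\,z|^{-p}$, where $p$ can be taken as large as needed.

First switch on the pairing at $\tau=0$. This contributes the density
$$
-\frac14\int_0^1d\alpha\int d\nu(z)\,R_z,\qquad R_z=\mathrm{Tr}\big[(\psi(0)B_0+\mathrm{h.c.})\,G(\delta z)\big],\tag{S9}
$$
where $G$ is the resolvent of $H_0+\alpha V_\Delta$. The two-vertex term at $|z|>W$ gives the kernel in $a(q)$. The rest defines $N$.

Switching on $V_\perp$ gives the same expression with a transverse vertex at the origin, integrated over $\tau$. The result is even in $\tau$, by the gauge transformation $(-1)^y$. Its Taylor expansion with remainder defines $Y_2$ and $Y_4$.

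*Range $|z|>W$.* Expand $G$ in its Neumann series. A nonzero loop has an even number of vertices of each kind. So every remaining $\psi$-dependent loop has $n\ge4$ vertices. By Eq. (S1),
$$
\sup_x e^{\delta|x|}|G_0(\delta z;x)|\le C,\qquad\delta\sum_xe^{\delta|x|}|G_0(\delta z;x)|\le C/|z| .
$$
Hold one vertex at the origin and another at $\mathbf s$. In each of the two arcs between them, apply the first bound to one propagator and the second to all others. The sum over the other vertices is then at most
$$
C^n|z|^{2-n}\,\delta e^{-|\mathbf s|_\delta}.\tag{S10}
$$
Derivatives replace one or two factors of $\psi$ by $\phi$. Since $2|\phi(\mathbf s)\phi(\mathbf s')|\le|\phi(\mathbf s)|^2+|\phi(\mathbf s')|^2$, the loop has norm at most $n^2C^n|z|^{2-n}$. For large $W$, this is summable over $n\ge4$ and integrable over $z$.

*Range $|z|\le4W$.* Put $\vartheta=\min(1,|\mathrm{Im}\,z|)$. Conjugation by $e^{c\vartheta|\mathbf r-\mathbf r'|_\delta}$ changes $H$ by at most $\delta\vartheta/2$ in norm, for small $c$. The conjugated $G$ therefore has norm at most $2/(\delta\vartheta)$, as in the Combes-Thomas argument [12].

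By Eq. (S1), the weighted rows and columns of $G_0$ have $\ell^2$ norm at most $C(\delta\vartheta)^{-1/2}$. With $V=H-H_0=O(\delta)$, the identity $G=G_0+G_0VG_0+G_0VGVG_0$ gives
$$
|G(\delta z;\mathbf r,\mathbf r')|\le C\vartheta^{-2}e^{-c\vartheta|\mathbf r-\mathbf r'|_\delta}.
$$
Each derivative in $\psi$ or $\tau$ adds one propagator, one factor $\delta$ and one site sum. Also, $\delta\sum_{\mathbf s}e^{-c\vartheta|\mathbf s|_\delta}\le C\vartheta^{-2}$. Hence
$$\|R_z\|\le C\vartheta^{-p}\tag{S11}$$
for a fixed $p$. The same holds for the transverse integrand and its first three $\tau$ derivatives. These bounds are $\nu$-integrable. ∎

## S-4. Expansion around a plane wave

Fix $\rho\in[\frac12,2]$. We measure the distance from a constant field of modulus $\rho$ by
$$
\mathcal A=\langle(|\psi|-\rho)^2\rangle,\quad
\mathcal G_x=\sum_{\mathbf q}|\psi_{\mathbf q}|^2\ln\Big(1+\frac{q_x^2}{\delta^2}\Big),\quad
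\mathcal G_y=\langle|\psi(\mathbf r+\mathbf e_y)-\psi(\mathbf r)|^2\rangle .
$$
We also set $\mathcal P=\rho^{-2}\sum_{|q_x|\le\delta}q_x|\psi_{\mathbf q}|^2$.

The symbols $\partial_\rho R$ and $\partial_qR$ denote derivatives along the plane waves $\rho' e^{iqx}$ at $(\rho',q)=(\rho,0)$. For $\mathbf r=(x,y)$, let $\psi^{\mathbf r}(\mathbf s)=\psi(x,y+s_y)$ be the field frozen along the chains.

**Lemma 3.** Every real density satisfies
$$
\langle R\rangle=\langle R(\psi^{\mathbf r})\rangle+\mathcal P\,\partial_qR+O(\|R\|)\Big[\mathcal G_x+\sqrt{\mathcal G_x(\mathcal A+\mathcal G_y)}\Big].\tag{S12}
$$
If it is invariant under $y\to-y$, then also
$$
\langle R(\psi^{\mathbf r})\rangle=R(\rho)+\langle|\psi|-\rho\rangle\,\partial_\rho R+O(\|R\|)(\mathcal A+\mathcal G_y).\tag{S13}
$$
For a single-chain density, $\mathcal G_y$ can be omitted from both formulas.

*Proof.* Write $dR(\rho)[\phi]=\mathrm{Re}\sum_{\mathbf s}c_{\mathbf s}\phi(\mathbf s)$. The Cauchy-Schwarz inequality gives $\sum|c_{\mathbf s}|(1+|\mathbf s|_\delta)^2\le C\|R\|$.

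Let $\theta$ be the phase of $\psi(\mathbf r)$, chosen arbitrarily at zeros. Put $\phi=\psi(\mathbf r+\cdot)-\psi^{\mathbf r}$ and $\phi'=\psi^{\mathbf r}-\rho e^{i\theta}$. Then
$$
\langle|\phi(\mathbf s)|^2\rangle\le C(1+|\mathbf s|_\delta)^2\mathcal G_x,\qquad
\langle|\phi'(\mathbf s)|^2\rangle\le C(1+|\mathbf s|_\delta)^2(\mathcal A+\mathcal G_y).
$$
Taylor's formula and phase invariance give
$$
R(\psi^{\mathbf r}+\phi)=R(\psi^{\mathbf r})+\mathrm{Re}\sum_{\mathbf s}c_{\mathbf s}e^{-i\theta}\phi(\mathbf s)+O(\|R\|)\big(\|\phi\|_w^2+\|\phi\|_w\|\phi'\|_w\big).
$$
Replace $e^{-i\theta}$ by $\overline{\psi^{\mathbf r}(\mathbf s)}/\rho$. The two differ in modulus by $|\phi'(\mathbf s)|/\rho$, so the error is of the allowed size. The averaged linear term becomes
$$\rho^{-1}\sum_{\mathbf q}|\psi_{\mathbf q}|^2\,\mathrm{Re}\sum_{\mathbf s}c_{\mathbf s}(e^{iq_xs_x}-1).$$
Equation (S12) now follows from
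$$|e^{iqs_x}-1-iqs_x1_{|q|\le\delta}|\le C(1+|\mathbf s|_\delta)^2\ln(1+q^2/\delta^2).$$

For Eq. (S13), expand around $\rho e^{i\theta}$ and split
$$\phi'=(|\psi(\mathbf r)|-\rho)e^{i\theta}+[\psi^{\mathbf r}-\psi(\mathbf r)].$$
The first part gives the term in $\partial_\rho R$. In the second, replace $e^{-i\theta}$ by $\bar\psi(\mathbf r)/\rho$ and average, which produces $e^{iq_ys_y}-1$. Its sine part cancels because $c_{\mathbf s}$ is even in $s_y$. Its cosine part contributes $O(\|R\|)\mathcal G_y$.

For a single-chain density, apply the result to each chain extended as a constant in $y$, and average over chains. ∎

## S-5. A symmetric reference chain

The reference system, marked by $\circ$, consists of decoupled one-orbital chains with dispersion $-v\cos k$ and pairing block
$$\frac{f_0\delta}2\sum_x\psi(x)\big(|x\rangle\langle x+1|-|x+1\rangle\langle x|\big).$$
Its Fermi points are $\pm\pi/2$ and both speeds are $v$. The vertex has modulus $f_0$ between opposite Fermi points and vanishes between equal ones. Section S-1 and Lemma 2 therefore apply with $Q_0=0$ and $\mathbf Q=0$, and with the same $v,f_0,\lambda,M,W$.

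Put $d=f_0\delta\rho$, $E(k)=\sqrt{v^2\cos^2k+d^2\sin^2k}$ and $E_\pm=E(k\pm q/2)$. We choose the reference coupling by
$$
\frac1{g^\circ}=\chi(0),\qquad\chi(q)=\frac{f_0^2}2\int\frac{dk}{2\pi}\frac{\sin^2k}{E_++E_-}.
$$

**Lemma 4.** For small $\delta$ and all admissible $\psi$ with $|\psi|\le M$,
$$\mathcal F^\circ[\psi]-\mathcal F^\circ[\rho]\ge c(\mathcal A+\mathcal G_x).$$

*Proof.* The first step adapts the zero-temperature form of the relative entropy bound of Ref. [7]. Let $\hat E$ act as $E(k)$ on both Nambu components, so that $\hat E\ge2\gamma\delta$. Let $S=\mathrm{sgn}(H)1_{|H|\ge\gamma\delta}$. Then
$$
\delta\,\overline{\rm Tr}\,\Phi(H/\delta)\le\overline{\rm Tr}\big[SH+\tfrac12\hat E(1-S^2)\big].
$$
In the plane-wave basis, each matrix element satisfies
$$\mathrm{Re}\,\bar S_{ab}H_{ab}-\tfrac14(E_a+E_b)|S_{ab}|^2\le\frac{|H_{ab}|^2}{E_a+E_b}.$$
Both inequalities are equalities for $\psi=\rho$. Summing over $a,b$ gives
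$$\mathcal F^\circ[\psi]-\mathcal F^\circ[\rho]\ge\sum_{\mathbf q}[\chi(0)-\chi(q_x)]\,|\psi_{\mathbf q}|^2.$$
Direct algebra shows that
$$
\chi(0)-\chi(q)=\frac{f_0^2}8\int\frac{dk}{2\pi}\left[(1-\cos q)\frac{-\cos2k}{E}+\frac{\sin^2k\,(E_+-E_-)^2}{E_+E_-(E_++E_-)}\right].
$$
The first term integrates to at least $c(1-\cos q)\ln(1/\delta)$, and the second is nonnegative. Take a large constant $C_1$.

- For $|q|\le C_1\delta$, restrict the second term to $C_1\delta\le k-\pi/2\le2C_1\delta$. There $E_\pm$ are of order $\delta$ and $|E_+-E_-|\ge c|q|$. This gives $cq^2/\delta^2$.
- For $C_1\delta\le|q|\le1$, restrict it to $|k+q/2-\pi/2|\le|q|/10$. There $E_+\le E_-/2$, so the integrand exceeds $c/E_+$. This gives $c\ln(|q|/\delta)$.
- For $|q|\ge1$, use the first term.

Thus $\mathcal F^\circ[\psi]-\mathcal F^\circ[\rho]\ge c\,\mathcal G_x$.

Next take a constant field $\rho'\in[0,M]$, with spectrum $\pm E'(k)$. Then
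$$
\mathcal F^\circ[\rho']-\mathcal F^\circ[\rho]=\frac1{2\delta^2}\int\frac{dk}{2\pi}\left[\frac{E^2+E'^2}{2E}-\delta\,\Phi(E'/\delta)\right].
$$
The integrand is nonnegative. Where $\gamma\delta\le v|\cos k|\le2\gamma\delta$, it equals $(E'-E)^2/2E\ge c\delta(\rho'-\rho)^2$. So the difference is at least $c(\rho'-\rho)^2$.

The reference chain has real hopping, so $a^\circ$ is even and $\partial_qN^\circ=0$. Equation (S4) gives $|a^\circ(q)-a^\circ(0)|\le C\ln(1+q^2/\delta^2)$. Equation (S12) then yields
$$\mathcal F^\circ[\psi]-\mathcal F^\circ[\rho]\ge c\mathcal A-C\mathcal G_x .$$
A convex combination of the two lower bounds proves the lemma. ∎

**Lemma 5.** Let $g\to0$, $\rho\to1$ and $Q_x-Q_0=o(\delta)$. Then $\|N-N^\circ\|\to0$. Moreover, $b=a-a^\circ$ satisfies $b(0)\to0$ and, uniformly in $q$,
$$
|b(q)-b(0)-b'(0)\,q\,1_{|q|\le\delta}|\le o(1)\ln(1+q^2/\delta^2).\tag{S14}
$$

*Proof.* Fix $z$ on the imaginary axis above $iW$, or in the disc $|z-2iW|\le W$. The loop series for $R_z$ converges there, with the bound (S10).

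Replace one propagator in a loop by its error term from Eq. (S2). The first part of that error is $O(\delta)$ times the usual bound. The part $e^{-c|x|}$ also gains a factor $\delta$:

- If its arc has another propagator, we use its $\ell^1$ norm, which is $O(1)$ instead of $O(1/\delta)$.
- If it is alone in its arc, the right side of Eq. (S10) becomes $O(\delta e^{-c|\mathbf s|})=O(\delta)w(\mathbf s)$.

Each loop may therefore be replaced by Eq. (S3), with an error $O(\delta)$ in norm. Those weights agree for the two systems, except for the factor $e^{\pm i(Q_0-Q_x)X}=1+o(\delta)X$. The exponential decay in $\delta X$ makes this difference $o(1)$ in norm. Summing the series gives $\|R_z-R_z^\circ\|\to0$.

The derivatives of $R_z-R_z^\circ$ are analytic in the upper half of the disc $|z|<4W$, and Eq. (S11) bounds them locally. Apply Vitali's theorem along any sequence of fields and unit directions $\phi$. This extends the norm convergence to the whole half disc. Complex conjugation gives the lower half plane. Dominated convergence in Eq. (S9) then gives $\|N-N^\circ\|\to0$.

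For the quadratic part, put $\eta=W\delta$. Equations (3) and (S5) give $a(0)=\lambda\ln(2\eta/E_0)+o(1)$. For the reference chain,
$$
\sum_xK^\circ_\eta=\frac\lambda v\int_\eta^\infty\Big(\frac{\sqrt{\omega^2+v^2}}\omega-1\Big)d\omega=\lambda\Big(\ln\frac{2v}\eta-1\Big)+o(1).
$$
The standard elliptic integral asymptotics give $\chi(0)=\lambda[\ln(4v/d)-1]+o(1)$. Since $d=\rho E_0$, we obtain $b(0)=\lambda\ln\rho+o(1)\to0$.

By Eq. (S4), the Fourier coefficients of $b$ at $x\neq0$ are bounded by $[Cx^{-2}+o(\delta)]e^{-c\delta|x|}$. Hence $|b''|=o(\delta^{-2})$, which proves Eq. (S14) for $|q|\le\delta$. For $\delta<|q|\le\sqrt\delta$, the same bound gives $|b(q)-b(0)|=o(1)$. For larger $|q|$ it gives $|b(q)-b(0)|\le C$, while the logarithm exceeds $\ln(1/\delta)$. ∎

## S-6. Quasiparticle gap and interchain coupling

Take $\psi=\rho$, with $\rho$ and $Q_x$ as in Lemma 5. On one chain, the BdG matrix couples $\xi(k)$ to $-\xi(Q_x-k)^T$. Its spectrum stays away from zero except near $k_\pm$.

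At $k=k_++\kappa$, eliminating the two distant levels leaves
$$
\begin{pmatrix}v_+\kappa&f\delta\rho\\ \bar f\delta\rho&-v_-\kappa\end{pmatrix}+O(\kappa^2)+o(\delta).
$$
Near $k_-$ one finds the particle-hole conjugate block. The displayed matrix has eigenvalues
$$\tfrac12(v_+-v_-)\kappa\pm\mathcal E,\qquad \mathcal E^2=\tfrac14(v_++v_-)^2\kappa^2+|f\delta\rho|^2 .$$
Their smallest modulus over $\kappa$ is $f_0\delta\rho$. Transverse tunneling shifts the levels by $O(\tau\delta)$, so
$$E_g=E_0[1+o(1)+O(\tau)].\tag{S15}$$

Now take two such chains whose fields $\Delta$ differ by a phase $\varphi$. With $\hat T=\mathrm{diag}(T,-T^T)$, their second-order energy per unit length is
$$\frac{t_y'^2}2\int\frac{d\omega\,dk}{(2\pi)^2}\,\mathrm{tr}\big(G_1\hat TG_2\hat T\big).$$
Only the anomalous blocks depend on $\varphi$, and they give the harmonics $e^{\pm i\varphi}$. Symmetry under exchange of the chains makes the dependence exactly $-t_y'^2J\cos\varphi$.

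The spectrum above gives $\|G_i\|\le C/(|\omega|+|\kappa|+\delta)$, where $\kappa$ is measured from the nearest Fermi point. The resolvent identity between $\Delta$ and $-\Delta$ then bounds the anomalous blocks by $C\delta/(|\omega|+|\kappa|+\delta)^2$.

After rescaling $\omega$ and $\kappa$ by $\delta$, dominated convergence reduces $J$ to the two low-energy blocks. The frequency integral gives
$$
J=2T_+T_-\int\frac{d\kappa}{2\pi}\frac{|f\delta\rho|^2}{4\mathcal E^3}+o(1)=\frac{T_+T_-}{\pi(v_++v_-)}+o(1).\tag{S16}
$$
The chains are gapped, so the smoothing in Eq. (S7) does not change $J$.

## S-7. Global minimality

Here $o(1)$ refers to the limit $(g,\tau)\to0$.

*The candidate.* First take $\rho=1$ and $Q_x=Q_0$. Consider $\psi=\rho'e^{i\delta px}$ with $(\rho',p)$ in a fixed small disc around $(1,0)$. By Lemmas 2 and 5, $\mathcal F-\mathcal F^\circ$ is constant on this disc up to $o(1)$. By Lemma 4, $\mathcal F^\circ$ exceeds its minimum by at least $c[(\rho'-1)^2+p^2]$. So $\mathcal F$ has an interior minimum on the disc, and this minimum tends to $(1,0)$.

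Redefine $\rho$ and $Q_x$ so that this plane wave is $\psi=\rho$, and use the reference coupling belonging to the new $\rho$. Lemma 5 still applies. Both $\mathcal F$ and $\mathcal F^\circ$ are now stationary along plane waves:
$$\partial_\rho(\mathcal F-\mathcal F^\circ)=\partial_q(\mathcal F-\mathcal F^\circ)=0.\tag{S17}$$

*The interchain term.* The quantity $\langle Y_2(\psi^{\mathbf r})\rangle$ is the average over transverse bonds of a function $j(\rho_1,\rho_2,\theta)$. Its arguments are the two amplitudes and the phase difference $\theta\in(-\pi,\pi]$ of $\psi$. The estimates of Lemma 2 bound its second derivatives.

Equation (S16), with $\varphi=\theta+Q_y$, gives
$$j(\rho,\rho,\theta)=j(\rho,\rho,0)+|J|(1-\cos\theta).$$
Expand in $\rho_i-\rho$, evaluating the linear coefficients at $\theta=0$. The error is at most $C\sum_i(|\theta||\rho_i-\rho|+|\rho_i-\rho|^2)$. Since $|J|\ge c$ and $\mathcal G_y\le C(\langle\theta^2\rangle+\mathcal A)$, we obtain
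$$
\langle Y_2(\psi^{\mathbf r})\rangle\ge Y_2(\rho)+\langle|\psi|-\rho\rangle\,\partial_\rho Y_2+c\,\mathcal G_y-C\mathcal A.\tag{S18}
$$

*The lower bound.* By Lemma 2,
$$\mathcal F=\text{const}+\mathcal F^\circ+\sum_{\mathbf q} b(q_x)|\psi_{\mathbf q}|^2+\langle N-N^\circ\rangle+\tau^2\langle Y_2\rangle+\tau^4\langle Y_4\rangle .$$
We use Lemma 4 for $\mathcal F^\circ$, Lemma 5 for $b$, and Lemmas 3 and 5 for the single-chain density $N-N^\circ$. We use Eqs. (S12) and (S18) for $Y_2$, and Eqs. (S12) and (S13) for $Y_4$.

The terms linear in $\langle|\psi|-\rho\rangle$ and $\mathcal P$ cancel by Eq. (S17). What remains is
$$
\begin{aligned}
\mathcal F[\psi]-\mathcal F[\rho]\ge{}&[c-o(1)](\mathcal A+\mathcal G_x)\\
&+\tau^2\big[c\,\mathcal G_y-C(\mathcal A+\mathcal G_x)-C\sqrt{\mathcal G_x\mathcal G_y}\,\big]\\
&-C\tau^4(\mathcal A+\mathcal G_x+\mathcal G_y).
\end{aligned}
$$
For small $g$ and $\tau$, the right side is at least $c(\mathcal A+\mathcal G_x+\tau^2\mathcal G_y)$.

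Put $\Delta_*=\delta\rho$. By Eq. (S15), the candidate has a gap larger than $\gamma\delta=E_0/4$, so Eq. (S7) is an equality for it. Every admissible field with $|\Delta|\le M\delta$ therefore satisfies
$$
F[\Delta]-F[\Delta_*e^{i\mathbf Q\cdot\mathbf r}]\ \ge\ c\,\delta^2\big(\mathcal A+\mathcal G_x+\tau^2\mathcal G_y\big).\tag{S19}
$$

By Lemma 1, this covers the minimizers for every supercell and all boundary phases. So no admissible field has lower energy than the candidate. A field of equal energy minimizes its own class, and Eq. (S19) then forces $\psi$ to be a constant of modulus $\rho$. This proves items 1–3 of part (A).

## S-8. $Z_2$ topological invariant

For $Q_y=0$, every $k_y$ defines a particle-hole symmetric chain, because $\hat\xi$ is even in $k_y$. For $Q_y=\pi$, this holds at $k_y=\pm\pi/2$.

Kitaev's invariant [10] is the product of the ground-state fermion parities at the two self-conjugate momenta $k_x=Q_x/2$ and $Q_x/2+\pi$. At either one, write $\hat\xi=\xi_0+\boldsymbol\xi\cdot\boldsymbol\sigma$. The even states have energies $\xi_0\pm\sqrt{\xi_0^2+|\Delta|^2}$, and the odd states have energies $\xi_0\pm|\boldsymbol\xi|$. Hence
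$$
\mathcal M=\prod_{k_x=Q_x/2,\ Q_x/2+\pi}\mathrm{sgn}\big[\det\hat\xi(\mathbf k)+|\Delta|^2\big].\tag{S20}
$$
In part (A), these two momenta tend to the midpoints of the two arcs between $k_+$ and $k_-$. The function $D$ has opposite signs on these arcs, so $\mathcal M=-1$. This proves item 4.

For part (B), take any sequence of gapped plane-wave minimizers with $g,t_y'\to0$. Equation (S6) holds for any number of Fermi points and gives $|\Delta|\le Cg$. Pass to a subsequence with $Q_x\to Q$.

The gap and particle-hole symmetry force the $4\times4$ BdG matrix to have two negative eigenvalues at every momentum. Let $n(k)$ count the negative eigenvalues of $\xi(k)$. In the limit, $n(k)=n(Q-k)$ for all but finitely many $k$.

Since $n$ jumps at each Fermi point, the reflection $k\to Q-k$ permutes the Fermi points and fixes none of them. Each arc between $Q/2$ and $Q/2+\pi$ therefore contains half of them, which is zero or two. Thus $D(Q/2)\,D(Q/2+\pi)>0$, and Eq. (S20) gives $\mathcal M=+1$ far along the subsequence. This proves part (B). ∎

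## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Y. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] C. Qu *et al.*, Nat. Commun. **4**, 2710 (2013); W. Zhang and W. Yi, Nat. Commun. **4**, 2711 (2013); C. Chen, Phys. Rev. Lett. **111**, 235302 (2013); X.-J. Liu and H. Hu, Phys. Rev. A **88**, 023622 (2013).

[3] B. Liu, X. Li and W. V. Liu, arXiv:1505.07444; see also Phys. Rev. A **93**, 033643 (2016).

[4] S. Santra, D. Samanta and S. K. Ghosh, arXiv:2603.01207; B. Fu, K. Bai, C.-A. Li and S.-Q. Shen, arXiv:2607.15720.

[5] Y. Xu, C. Qu, M. Gong and C. Zhang, Phys. Rev. A **89**, 013607 (2014); Y.-W. Guo and Y. Chen, arXiv:1710.07169.

[6] Z. Wu, Z.-Q. Wan and S. H. Simon, arXiv:2606.25038.

[7] R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012); C. Hainzl and R. Seiringer, arXiv:1511.01995; A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303.

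[8] M. Lemm and B. Roos, arXiv:2610.38961.

[9] V. Schön and M. Thies, Phys. Rev. D **62**, 096002 (2000); G. Başar, G. V. Dunne and M. Thies, arXiv:0903.1868.

[10] A. Y. Kitaev, Phys. Usp. **44**, 131 (2001). The relation between $\mathcal M$ and the number of Fermi points, for a given weak uniform pairing, is also due to this work.

[11] E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Chap. 2.

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
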